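\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\F}{{\rm F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Regularized Matrix Factorization is Globally Geodesically Convex:\\ A Hadamard Geometry for Matrices of Bounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
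\maketitle

\begin{abstract}
Burer--Monteiro objectives are known to be geodesically convex near their minimizers. We construct a geometry in which, after a trace regularization, they are geodesically convex everywhere. On the set of positive semidefinite matrices of rank at most $r$, measure the squared length of a velocity $\xi$ by $\|\xi\|_\F^2-(\tr\xi)^2/(r+1)$. We prove that this singular set is then a Hadamard space, that is, a complete geodesic space of globally nonpositive curvature. The geometry does not depend on the objective. In it, every convex $G$-Lipschitz loss with weight decay at least $G/\sqrt{r+1}$ is globally geodesically convex. This level is optimal among orthogonally invariant Riemannian geometries in which the trace is convex. As applications, matrix approximation and principal component analysis have globally strongly convex formulations at the exact rank. Recovery of a rank-$r^*$ matrix has an exact and globally convex formulation for every restricted isometry constant $\delta<1$, once $r+1>r^*(1+\delta)/(1-\delta)$. So does nonsmooth recovery from Gaussian measurements with any fraction of outliers below one half. None of these results depends on the condition number of the target. The proof realizes the low-rank matrices inside a degenerate convex hypersurface of a Minkowski space.
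\end{abstract}

{\bf Keywords:} Matrix factorization, geodesic convexity, Hadamard space, overparameterization

{\bf MSC subject classification:} 53C23, 90C22, 90C26

\section{Introduction}
We study the problem
\begin{equation}\label{eq:problem}
\min_{X\in\cM}F(X),\qquad \cM:=\{X\in\bbS^p: X\succeq0,\ \rank(X)\le r\},\qquad 1\le r\le p-2 .
\end{equation}
It is usually solved through the Burer--Monteiro factorization $X=YY^\top$ with $Y\in\bbR^{p\times r}$ \cite{BM03}. The main case is $F=f+\lambda\tr$, with a loss $f$ and a weight decay parameter $\lambda$, which gives
\begin{equation}\label{eq:factored}
\min_{Y\in\bbR^{p\times r}} f(YY^\top)+\lambda\|Y\|_\F^2 .
\end{equation}

Although \eqref{eq:factored} is nonconvex, it has no spurious local minima for many smooth and well-conditioned losses \cite{GJZ17,Zha25}. Luo and Garc\'ia Trillos \cite{LGT22} asked whether this can be explained by convexity itself. They worked on the matrices of rank exactly $r$ with the Bures--Wasserstein quotient metric. They proved geodesic strong convexity in a ball around the target $X^*$, and showed that elsewhere the objective has a large gradient or a direction of negative curvature. The radius of their ball is at most $\lambda_r(X^*)^{1/2}/3$ and shrinks as $X^*$ becomes ill-conditioned. The central question therefore remains.
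\vskip.1cm
\noindent\fbox{\parbox{0.97\textwidth}{\it Is there one geometry on low-rank matrices in which matrix factorization is convex on the whole search space?}}
\vskip.1cm
The same authors left open which geometry gives the most convexity. They also asked what can be said without restricted strong convexity and smoothness, and what happens when $r>\rank(X^*)$, so that the target lies on the boundary of their manifold.
\vskip.1cm
\noindent\fbox{\parbox{0.97\textwidth}{\it Which geometry is best, and does it cover nonsmooth losses and overparameterization?}}
\vskip.1cm

We answer these questions using the indefinite inner product
\begin{equation}\label{eq:Q}
\ip AB_r:=\ip AB-\frac{\tr A\,\tr B}{r+1},\qquad Q(A):=\ip AA_r .
\end{equation}
The form $Q$ is positive on nonzero velocities of curves in $\cM$. It therefore defines a distance
\begin{equation}\label{eq:d}
d(X_0,X_1):=\inf\Big\{\int_0^1Q(\dot\gamma(t))^{1/2}\,dt:\ \gamma\text{ is a Lipschitz curve in $\cM$ from $X_0$ to $X_1$}\Big\}.
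\end{equation}

\begin{Theorem}[Informal Results]\label{th:informal}
\begin{itemize}
\item[(a)] $(\cM,d)$ is a Hadamard space.
\item[(b)] A convex function $F$ is geodesically convex on all of $\cM$ if adding a positive multiple of a rank-$(r+1)$ projector never decreases it. In particular, this holds for $f+\lambda\tr$ when $f$ is convex and $G$-Lipschitz and $\lambda\ge G/\sqrt{r+1}$.
\item[(c)] Matrix approximation, matrix trace regression under any restricted isometry constant $\delta<1$, and trace regression with outliers have globally geodesically convex formulations. Their minimizer is exactly $X^*$ when there is no noise other than the outliers.
\item[(d)] Some regularization is necessary in every Riemannian geometry that is fixed in advance. No orthogonally invariant geometry in which the trace is convex allows a smaller weight decay in (b).
\end{itemize}
\end{Theorem}

To our knowledge, (a) gives the first orthogonally invariant Hadamard structure on $\cM$ for general $r$, and (b) and (c) are the first global geodesic convexity results for these factorized problems. The matrices of lower rank play an essential role. A Hadamard space is contractible, whereas the matrices of rank exactly $r$ deformation retract onto a Grassmannian. In our geometry, a geodesic between two matrices of rank $r$ may pass through matrices of lower rank.

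The idea behind (a) is that $(\bbS^p,Q)$ is a Minkowski space whose time axis is spanned by the identity. The set $\cM$ lies in the graph of a convex function over the traceless matrices. In Minkowski space, convex spacelike hypersurfaces are nonpositively curved, and their geodesics accelerate along their normals. For our graph the normals are convex combinations of rank-$(r+1)$ projectors, which leads to (b). The graph is neither smooth nor spacelike, so we prove these statements by approximation.

\subsection{Additional Related Literature}
Known geometries on fixed-rank positive semidefinite (PSD) matrices include the embedded geometry \cite{VAV09}, the Bures--Wasserstein geometry \cite{MA20}, and the geometries of \cite{BS09,VAV13}. Besides \cite{LGT22}, local convexity properties of low-rank and eigenvalue problems are studied in \cite{AS21,AV24,CX26}.

For smooth losses with restricted condition number $L/\mu$ and a target of rank $r^*$, the sharp benign landscape condition is $L/\mu<1+2\sqrt{r/r^*}$ \cite{Zha25,MZ26}; see \cite{McR26} for weaker isometry assumptions. These results allow saddle points and do not give convexity. They require a rank quadratic in $L/\mu$. Our condition is linear in $L/\mu$, but it concerns the square-root loss of \cite{BCW11}. An algorithm that attains a linear dependence through adaptive regularization appears in \cite{AS22}. For the $\ell_1$ loss, \cite{LZSV20} proves local sharpness and local convergence, and \cite{MF23} shows that without regularization the target can be a saddle point.

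Two ideas come from other fields. First, degenerating convex hypersurfaces of Minkowski space are studied in the theory of flat spacetimes, where they converge to nonpositively curved spaces \cite{Bon05,Bel17}. Section \ref{sec:proofgeo} follows this idea with a self-contained argument. Second, subtracting a multiple of a rank-$(r+1)$ projector is the shrinkage step of the Misra--Gries and Frequent Directions sketches \cite{MG82,Lib13}.

\subsection{Organization of the Paper}
Section \ref{sec:geometry} describes the geometry. Sections \ref{sec:convex} and \ref{sec:rsc} treat convex losses and restricted strongly convex losses. Section \ref{sec:approx} treats matrix approximation and the optimality of the geometry. Sections \ref{sec:proofapprox} and \ref{sec:proofgeo} prove the results of Sections \ref{sec:approx} and \ref{sec:geometry}, and Section \ref{sec:conclusion} concludes. The remaining proofs are in the appendices.

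\subsection{Notation and Preliminaries}
We write $\bbS^p$ for the symmetric $p\times p$ matrices and $\bbS^p_+$ for the PSD ones. For $A\in\bbS^p$, the eigenvalues are $\lambda_1(A)\ge\dots\ge\lambda_p(A)$, the spectral norm is $\|A\|$, and $A=A_+-A_-$ is the decomposition into positive and negative parts. All projectors are orthogonal. Define
\[
\cF:=\{K\in\bbS^p:0\preceq K\preceq I,\ \tr K=r+1\},\qquad \cK:=\{sK:s\ge0,\ K\in\cF\}.
\]
The set $\cF$ is the convex hull of the rank-$(r+1)$ projectors \cite{OW92}, so $\cK$ is a closed convex cone. We also use Ky Fan's formula
\[
\sigma(A):=\sum_{i=1}^{r+1}\lambda_i(A)=\max_{K\in\cF}\ip KA .
\]

\subsection{Geodesic Convexity in Hadamard Spaces}
A \emph{geodesic} in a metric space is a curve $(X_t)_{t\in[0,1]}$ with $d(X_s,X_t)=|s-t|\,d(X_0,X_1)$. A complete metric space is a \emph{Hadamard space}, or complete CAT(0) space, if any two points are joined by a geodesic that satisfies
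\begin{equation}\label{eq:CN}
d(Z,X_t)^2\le(1-t)\,d(Z,X_0)^2+t\,d(Z,X_1)^2-t(1-t)\,d(X_0,X_1)^2
\end{equation}
for all $Z$ and $t$. Geodesics are then unique and depend continuously on their endpoints. Every complete, simply connected Riemannian manifold of nonpositive sectional curvature is a Hadamard space. See \cite{BH99,Stu03} for these facts.

A set is \emph{geodesically convex} if it contains the geodesic between any two of its points. A function $F$ on such a set is \emph{$\mu$-geodesically strongly convex} if
\[
F(X_t)\le(1-t)F(X_0)+tF(X_1)-\tfrac\mu2\,t(1-t)\,d(X_0,X_1)^2
\]
along every geodesic. It is \emph{geodesically convex} if this holds with $\mu=0$.

\section{Geometric Properties of $\cM$}\label{sec:geometry}
Let $\cN$ be the set of PSD matrices of rank at most $r+1$. Define $\pi:\cN\to\cM$ by
\[
\pi(A):=A-\lambda_{r+1}(A)P_A ,
\]
where $P_A$ is any rank-$(r+1)$ projector with $P_AA=A$.

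\begin{Lemma}\label{lm:basic}
\begin{itemize}
\item[(a)] If $A,B\succeq0$, then $\tr(B-A)\le\sqrt{\rank(B)}\,\|A-B\|_\F$. Consequently,
\begin{equation}\label{eq:equiv}
\tfrac1{r+1}\|X-X'\|_\F^2\le Q(X-X')\le\|X-X'\|_\F^2\qquad\text{for }X,X'\in\cM .
\end{equation}
\item[(b)] If $K\in\cK$ and $A\succeq0$, then $\ip KA_r\le0$ and $\|K\|_\F\le\tr K/\sqrt{r+1}$.
\item[(c)] If $A,B\in\cN$, then $Q(\pi(A))=Q(A)$ and $Q(\pi(A)-\pi(B))\le Q(A-B)$. If also $A-B\in\cK$, then $\pi(A)=\pi(B)$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) The matrix $B-A$ has at most $\rank(B)$ positive eigenvalues. This gives the first claim, and hence $(\tr(X-X'))^2\le r\|X-X'\|_\F^2$.

(b) For $K\in\cF$ we have $\ip KA_r=-\ip{I-K}A\le0$ and $\|K\|_\F^2\le\tr K=r+1$.

(c) Let $a=\lambda_{r+1}(A)$ and $b=\lambda_{r+1}(B)$. We have $\ip{P_A}M_r=0$ whenever $P_AM=M$, in particular for $M=\pi(A)$ and $M=P_A$. Hence $Q(A)=Q(\pi(A))$, and
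\[
Q(A-B)=Q(\pi(A)-\pi(B))-2a\ip{P_A}{\pi(B)}_r-2b\ip{P_B}{\pi(A)}_r-2ab\ip{P_A}{P_B}_r .
\]
The three inner products are nonpositive by (b). Finally, let $K=A-B\in\cK$ be nonzero. Since $K\preceq A$, it has rank at most $r+1$. Its eigenvalues are at most $\tr K/(r+1)$, so $K$ is a multiple of $P_A$. Thus $\pi(A)=\pi(B)$.
\end{proof}

Taking difference quotients in \eqref{eq:equiv} gives
\begin{equation}\label{eq:speed}
\tfrac1{r+1}\|\dot\gamma\|_\F^2\le Q(\dot\gamma)\le\|\dot\gamma\|_\F^2\quad\text{almost everywhere}
\end{equation}
for every Lipschitz curve $\gamma$ in $\cM$. Since $\cM$ is a cone, any two points are joined by such a curve, so $d$ is a finite metric. On the manifold $\cM^\circ$ of PSD matrices of rank exactly $r$, the form $Q$ is an ordinary Riemannian metric. It is invariant under $X\mapsto OXO^\top$ for orthogonal $O$. Our main result describes the global geometry.

\begin{Theorem}[Hadamard Geometry of $\cM$]\label{th:geometry}
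The space $(\cM,d)$ is a Hadamard space. For every geodesic $(X_t)$ and every $t\in[0,1]$:
\begin{itemize}
\item[(i)] $\frac1{r+1}\|X_0-X_1\|_\F^2\le d(X_0,X_1)^2\le Q(X_0-X_1)\le\|X_0-X_1\|_\F^2$;
\item[(ii)] $(1-t)X_0+tX_1-X_t\in\cK$;
\item[(iii)] $Q(X_t)=(1-t)Q(X_0)+tQ(X_1)-t(1-t)\,d(X_0,X_1)^2$.
\end{itemize}
\end{Theorem}

Property (ii) says that a geodesic lies below its chord, and that the gap is a nonnegative combination of rank-$(r+1)$ projectors. In particular, the range of $X_t$ is contained in that of $X_0+X_1$.

\begin{Example}
Suppose $\rank(X_0+X_1)\le r+1$, as is always the case for $r=1$. Then (ii) and Lemma \ref{lm:basic}(c) give $X_t=\pi((1-t)X_0+tX_1)$, and (iii) gives $d(X_0,X_1)^2=Q(X_0-X_1)$. For $r=1$, the geodesic from $e_1e_1^\top$ to $e_2e_2^\top$ passes through the zero matrix.
\end{Example}

\section{Global Landscape Analysis of \eqref{eq:problem} When $f$ Is Convex}\label{sec:convex}
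\begin{Definition}
A function $F$ on $\bbS^p_+$ or on $\bbS^p$ is \emph{$r$-monotone} if $F(A+sP)\ge F(A)$ for all $A$ in its domain, all $s\ge0$ and all rank-$(r+1)$ projectors $P$. Equivalently, $F(A+K)\ge F(A)$ for all $K\in\cK$.
\end{Definition}

\begin{Theorem}[Global Geodesic Convexity]\label{th:criterion}
Let $F:\bbS^p_+\to\bbR$ be convex and $r$-monotone. Then $F$ is geodesically convex on $\cM$. If $F$ is $\mu$-strongly convex in the Frobenius norm, then it is $\mu$-geodesically strongly convex. Moreover:
\begin{itemize}
\item[(a)] every nonempty sublevel set of $F$ in $\cM$ is geodesically convex and contractible;
\item[(b)] every local minimizer of $Y\mapsto F(YY^\top)$ on $\bbR^{p\times r}$ is a global minimizer;
\item[(c)] $\inf_{\cM}F=\inf_{\bbS^p_+}F$.
\end{itemize}
\end{Theorem}

\begin{Corollary}[Weight Decay Gives Global Convexity]\label{cor:lip}
Let $f:\bbS^p\to\bbR$ be convex, and suppose $|f(A)-f(B)|\le G\|A-B\|_\F$ whenever $\rank(A-B)\le r+1$. If $\lambda\ge G/\sqrt{r+1}$, then $F=f+\lambda\tr$ is $r$-monotone, and Theorem \ref{th:criterion} applies to it.
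\end{Corollary}

No smoothness or strong convexity is assumed here. At $\lambda=G/\sqrt{r+1}$, every local minimizer of \eqref{eq:factored} satisfies $f(YY^\top)\le f(Z)+G\tr Z/\sqrt{r+1}$ for all $Z\succeq0$.

\begin{Remark}[Rectangular Matrices]
Write $Y=[U^\top\ V^\top]^\top$, so that $UV^\top$ is the off-diagonal block of $YY^\top$. The corresponding block of a rank-$(r+1)$ projector has squared Frobenius norm $\tr(M-M^2)\le(r+1)/4$ for some $M\in\bbS^{r+1}$. Hence, for convex $G$-Lipschitz $f$, the objective $f(UV^\top)+\lambda(\|U\|_\F^2+\|V\|_\F^2)$ is a geodesically convex function of $YY^\top$ whenever $\lambda\ge G/(2\sqrt{r+1})$.
\end{Remark}

For losses that grow linearly away from the target, the regularizer introduces no bias. Let $X^*\succeq0$ have rank $r^*\ge1$, let $\cA:\bbS^p\to\bbR^n$ be linear, and suppose we observe $y=\cA(X^*)+\epsilon$.

\begin{Theorem}[Matrix Trace Regression]\label{th:rip}
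Suppose that $(1-\delta)\|M\|_\F^2\le\|\cA(M)\|_2^2\le(1+\delta)\|M\|_\F^2$ for all $M\in\bbS^p$ of rank at most $r+r^*$, where $\delta<1$. Let
\[
r+1>\frac{1+\delta}{1-\delta}\,r^*,\qquad \sqrt{\frac{1+\delta}{r+1}}\le\lambda<\sqrt{\frac{1-\delta}{r^*}} .
\]
Then $F(X)=\|\cA(X)-y\|_2+\lambda\tr X$ is geodesically convex on $\cM$. Every local minimizer $Y$ of $F(YY^\top)$ is global and satisfies
\[
\|YY^\top-X^*\|_\F\le\frac{2\|\epsilon\|_2}{\sqrt{1-\delta}-\lambda\sqrt{r^*}} .
\]
\end{Theorem}

For example, $r=2r^*$ suffices when $\delta\le1/3$. The exact parameterization $r=r^*$ suffices when $\delta<1/(2r^*+1)$.

\begin{Theorem}[Trace Regression with Outliers]\label{th:robust}
Let $\cA(X)_i=\ip{A_i}X$, where the $A_i\in\bbR^{p\times p}$ have independent standard Gaussian entries. Fix a set of $\rho n$ indices with $\rho<1/2$, and let $\epsilon$ be any vector supported on it. Put $c_0=\sqrt{2/\pi}$ and $\tau=13\sqrt{pr/n}$, and suppose
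\begin{equation}\label{eq:lamrob}
\frac{c_0+2\tau}{\sqrt{r+1}}\le\lambda<\frac{(1-2\rho)c_0-2\tau}{\sqrt{r^*}} .
\end{equation}
Then, with probability at least $1-2e^{-p}$, the function $F(X)=\frac1n\|\cA(X)-y\|_1+\lambda\tr X$ is geodesically convex on $\cM$, and every local minimizer $Y$ of $F(YY^\top)$ satisfies $YY^\top=X^*$.
\end{Theorem}

The interval \eqref{eq:lamrob} is nonempty when $r+1>r^*/(1-2\rho)^2$ and $n\ge Cpr$, where $C$ depends only on $\rho$ and $(r+1)/r^*$. For fixed $\rho$, we may thus take $r=O(r^*)$ and the optimal order $n=O(pr^*)$.

The geometry also gives a globally convergent method whose iterates stay in $\cM$. For $B\in\bbS^p$, define
\begin{equation}\label{eq:T}
T(B):=(B+\theta I)_+,\qquad\text{where $\theta$ is the unique root of}\quad \sum_{i=1}^r(\lambda_i(B)+\theta)_+=(r+1)\theta .
\end{equation}
Given a subgradient $S_j$ of $F$ at $X^{(j)}$ and a step size $\eta$, set
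\begin{equation}\label{eq:alg}
X^{(j+1)}=T\Big(X^{(j)}-\eta S_j-\frac{\tr X^{(j)}}{r+1}I\Big).
\end{equation}
Under the assumptions below, a step needs only the top $r$ eigenpairs of the argument of $T$.

\begin{Theorem}[Global Convergence]\label{th:alg}
Let $F:\bbS^p\to\bbR$ be convex and $r$-monotone. Suppose $|\ip S{X-X'}|\le G\|X-X'\|_\F$ for all subgradients $S$ of $F$ and all $X,X'\in\cM$. Let $X^{(0)},Z\in\cM$ with $\|X^{(0)}-Z\|_\F\le R$, and take $\eta=R/(G\sqrt{(r+1)N})$. Then all iterates of \eqref{eq:alg} lie in $\cM$, and
\[
\min_{j<N}F(X^{(j)})-F(Z)\le GR\sqrt{(r+1)/N}.
\]
\end{Theorem}

In Theorem \ref{th:robust}, and in Theorem \ref{th:rip} with $\epsilon=0$, the proofs give $F(X)-F(X^*)\ge\alpha\|X-X^*\|_\F$ on $\cM$ for an explicit $\alpha>0$. Restarting from the best iterate then halves $R$ every $\lceil4(r+1)G^2/\alpha^2\rceil$ steps. This is linear convergence from any starting point, at a rate that does not depend on the spectrum of $X^*$.

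\section{Landscape Analysis When $f$ Satisfies Restricted Strong Convexity and Smoothness}\label{sec:rsc}
We now consider losses that need not be convex, of the kind studied in \cite{LGT22}. Let $f$ be twice continuously differentiable, and assume for some $0<\mu\le L$ that
\begin{equation}\label{eq:rsc}
\mu\|M\|_\F^2\le\nabla^2f(X)[M,M]\le L\|M\|_\F^2\qquad\text{for all $X,M\in\bbS^p$ of rank at most $3r$.}
\end{equation}
Let $X^*\succeq0$ have rank $r^*$ with $1\le r^*\le r$. Put $\vartheta=1-\sqrt{r^*/(r+1)}$, and define
\[
\Psi(X):=\|X-X^*\|_\F+\frac{\tr(X-X^*)}{\sqrt{r+1}},\qquad
\cR:=\Big\{X\in\cM:\Psi(X)\le\frac{\vartheta\lambda\sqrt{r+1}}{2L}\Big\}.
\]

\begin{Theorem}\label{th:rsc}
Assume \eqref{eq:rsc}.
\begin{itemize}
\item[(a)] Suppose $\lambda>0$ and $\lambda\ge2\|\nabla f(X^*)\|$. Then $\cR$ is geodesically convex and contains every $X\in\cM$ with $\|X-X^*\|_\F\le\vartheta\lambda\sqrt{r+1}/(4L)$. The function $f+\lambda\tr$ is $\mu$-geodesically strongly convex on $\cR$. If $r+1\ge169(L/\mu)^2r^*$, then this function has a unique global minimizer on $\cM$, which lies in $\cR$ within Frobenius distance $3\lambda\sqrt{r^*}/\mu$ of $X^*$.
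\item[(b)] Suppose $\nabla f(X^*)=0$ and $\sqrt{L/(r+1)}\le\lambda<\sqrt{\mu/r^*}$. Then $\sqrt{2(f(X)-f(X^*))}+\lambda\tr X$ strictly decreases along the geodesic from any other point of $\cM$ to $X^*$.
\end{itemize}
\end{Theorem}

The radius in (a) does not involve the eigenvalues of $X^*$. When $r>r^*$, the region $\cR$ contains a neighborhood of the singular point $X^*$ of $\cM$. Part (b) is global, but it asserts less than convexity.

\section{Matrix Approximation and Optimality of the Geometry}\label{sec:approx}
The model problem of \cite{LGT22} is $H(X)=\frac12\|X-X^*\|_\F^2$. One scalar correction makes it globally strongly convex, with no overparameterization.

\begin{Theorem}[Matrix Approximation and Principal Components]\label{th:approx}
\begin{itemize}
\item[(a)] For every $X^*\in\cM$, the function
\[
\widetilde H(X):=H(X)-\frac{(\tr X-\tr X^*)^2}{2(r+1)}
\]
is $1$-geodesically strongly convex on $\cM$. It satisfies $H/(r+1)\le\widetilde H\le H$ there, so its unique minimizer is $X^*$.
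\item[(b)] If $\sigma(B)\le0$, then $\Phi_B(X):=\frac12Q(X)-\ip BX$ is $1$-geodesically strongly convex on $\cM$. The matrix $T(B)$ lies in $\cM$, and
\begin{equation}\label{eq:three}
\Phi_B(Z)\ge\Phi_B(T(B))+\tfrac12Q(Z-T(B))\qquad\text{for all }Z\in\cM .
\end{equation}
For any $A\in\bbS^p$ and $B=A-\frac{\sigma(A)}{r+1}I$, the minimizer is $T(B)=(A-\lambda_{r+1}(A)I)_+$.
\end{itemize}
\end{Theorem}

Thus, if $\lambda_r(A)>\lambda_{r+1}(A)$, the leading $r$-dimensional eigenspace of $A$ is the range of the minimizer of a globally strongly convex function.

We next compare with other geometries. Given any Riemannian metric on $\cM^\circ$, call a smooth function \emph{convex} if its Riemannian Hessian is PSD everywhere. Let $\cG$ be the set of $C\in\bbS^p$ for which $X\mapsto\ip CX$ is convex.

\begin{Theorem}[Optimality]\label{th:opt}
\begin{itemize}
\item[(a)] No Riemannian metric on $\cM^\circ$ makes $H$ convex for every $X^*\in\cM^\circ$.
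\item[(b)] Suppose the metric is invariant under orthogonal conjugation and the trace is convex. If $C\in\cG$ is not a multiple of $I$, then the sum of its $r+1$ smallest eigenvalues is nonnegative.
\end{itemize}
\end{Theorem}

The eigenvalue condition in (b) says exactly that $\ip C\cdot$ is $r$-monotone. By Theorem \ref{th:criterion}, our geometry makes all such linear functions convex, so it attains the bound. Now apply (b) to $C=\lambda I-GP/\sqrt{r+1}$, where $P$ is a rank-$(r+1)$ projector. This shows that no geometry in this class improves the threshold in Corollary \ref{cor:lip}.

\begin{Remark}[Comparison with the Bures--Wasserstein Geometry]
In that geometry, the Hessian of $\ip CX$ in a horizontal direction $\Theta$ is $2\ip C{\Theta\Theta^\top}$, so $\cG=\bbS^p_+$. Making all convex $G$-Lipschitz losses convex there requires $\lambda\ge G$. At that level the zero matrix minimizes every such problem. The gain of the factor $\sqrt{r+1}$ is what makes Theorems \ref{th:rip} and \ref{th:robust} possible.
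\end{Remark}

\section{Proofs of Theorems \ref{th:approx} and \ref{th:opt}}\label{sec:proofapprox}
\subsection{Proof of Theorem \ref{th:approx}}
Suppose $\sigma(B)\le0$. Then $\ip BK\le0$ for all $K\in\cK$, so $-\ip B\cdot$ is geodesically convex by Theorem \ref{th:geometry}(ii). By Theorem \ref{th:geometry}(iii), $\frac12Q$ is $1$-geodesically strongly convex. Hence so is $\Phi_B$.

For (a), note that $\widetilde H(X)=\frac12Q(X-X^*)$. Up to a constant, this is $\Phi_B$ with $B=X^*-\frac{\tr X^*}{r+1}I$, and $\sigma(B)=0$. The bounds on $\widetilde H$ follow from \eqref{eq:equiv}.

For (b), write $b_i=\lambda_i(B)$. The root $\theta$ in \eqref{eq:T} exists and is unique, because the left side minus the right side has slope at most $-1$. If $b_{r+1}+\theta>0$, then $\sum_{i\le r+1}(b_i+\theta)>(r+1)\theta$, which contradicts $\sigma(B)\le0$. Hence $X=T(B)$ lies in $\cM$, and $\tr X=(r+1)\theta$. The Euclidean gradient of $\Phi_B$ at $X$ is
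\[
W=X-\theta I-B=(B+\theta I)_- .
\]
It satisfies $W\succeq0$ and $\ip WX=0$. The identity $\Phi_B(Z)-\Phi_B(X)=\ip W{Z-X}+\frac12Q(Z-X)$ now gives \eqref{eq:three}. Finally, if $\sigma(B)=0$, then $\theta=-b_{r+1}$ solves \eqref{eq:T}, which proves the last claim. \qed

\subsection{Proof of Theorem \ref{th:opt}}
The Hessian of $\ip C\cdot$ is linear in $C$, so $\cG$ is a closed convex cone. We claim that
\begin{equation}\label{eq:bad}
\text{no $C\in\cG$ has both a negative eigenvalue and a kernel of dimension at least $r$.}
\end{equation}
Suppose otherwise. Choose $Y\in\bbR^{p\times r}$ of full column rank with $CY=0$, and $v$ with $v^\top Cv<0$. Then $YY^\top$ is a critical point of $\ip C\cdot$ on $\cM^\circ$. Along the curve $(Y+tve_1^\top)(Y+tve_1^\top)^\top$ the function equals $t^2v^\top Cv$. At a critical point, the Hessian gives the second derivative along any curve, so it is not PSD. This proves \eqref{eq:bad}.

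(a) Suppose such a metric exists. Replace $X^*$ by $sX^*$, divide $H$ by $s$, and let $s\to\infty$. This gives $-X^*\in\cG$ for all $X^*\in\cM^\circ$. Since $\cG$ is closed, $-e_1e_1^\top\in\cG$, which contradicts \eqref{eq:bad}.

(b) By invariance we may take $C$ diagonal, with entries $c_1\le\dots\le c_p$. Averaging any set of diagonal entries preserves membership in $\cG$. Suppose that the mean $\bar c$ of the first $r+1$ entries is negative, and replace each of them by $\bar c$. Since $C$ is not a multiple of $I$, we have $c_p>\bar c$.

Next, average the entries in positions $2,\dots,r+1$ and $p$, and take a convex combination with the previous matrix. For small $\varepsilon>0$, we obtain an element of $\cG$ whose first entry is $\bar c$ and whose next $r$ entries equal $\bar c+\varepsilon<0$. Adding $-(\bar c+\varepsilon)I\in\cG$ contradicts \eqref{eq:bad}. \qed

\section{Proof of Theorem \ref{th:geometry}}\label{sec:proofgeo}
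We approximate $\cM$ by smooth manifolds of nonpositive curvature and pass to the limit along their geodesics.

\subsection{Smooth Approximations}
Let $E$ be the space of traceless symmetric matrices. Put $m=p-r-1\ge1$ and $c=\sqrt{pm/(r+1)}$. Then
\[
Q(x+aI)=\|x\|_\F^2-c^2a^2\qquad\text{for }x\in E,\ a\in\bbR .
\]
Define $u(x)=\sigma(x)/m$ on $E$. This function is convex and nonnegative, and
\begin{equation}\label{eq:graph}
\sigma(x+aI)-\tr(x+aI)=m\,(u(x)-a).
\end{equation}
Every $A\in\cN$ has $\sigma(A)=\tr A$. Therefore $A=x+u(x)I$, where $x$ is the traceless part of $A$.

At almost every $x$ we have $\nabla u(x)=\frac1m\big(P(x)-\frac{r+1}pI\big)$, where $P(x)$ projects onto the top $r+1$ eigenvectors of $x$. A direct computation gives $\|\nabla u(x)\|_\F=1/c$. Fix a smooth probability density $\omega$ supported in the unit ball of $E$. For $0<\varepsilon<1$, let
\[
u_\varepsilon(x)=(1-\varepsilon)\int u(x+\varepsilon z)\,\omega(z)\,dz,\qquad
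K_\varepsilon(x)=(1-\varepsilon)\int P(x+\varepsilon z)\,\omega(z)\,dz+\varepsilon\,\frac{r+1}pI .
\]
The function $u_\varepsilon$ is smooth, convex and nonnegative. Also $K_\varepsilon(x)\in\cF$, and
\[
\nabla u_\varepsilon=\frac1m\Big(K_\varepsilon-\frac{r+1}pI\Big),\qquad c\,\|\nabla u_\varepsilon\|_\F\le1-\varepsilon .
\]
Since $\sigma$ is Lipschitz, the following hold uniformly on bounded subsets of $E$:
\begin{equation}\label{eq:approx}
u_\varepsilon(x)=u(x)+O(\varepsilon),\qquad \ip{K_\varepsilon(x)}x=\sigma(x)+O(\varepsilon).
\end{equation}

Put $w=cu_\varepsilon$, and give $E$ the Riemannian metric $g_\varepsilon(\xi,\xi)=\|\xi\|_\F^2-\ip{\nabla w}\xi^2$. Let $d_\varepsilon$ be its distance. We have $\varepsilon\|\xi\|_\F^2\le g_\varepsilon(\xi,\xi)\le\|\xi\|_\F^2$, so $g_\varepsilon$ is complete. It is the metric induced by $Q$ on the graph of $u_\varepsilon$. By the Gauss equation for a spacelike hypersurface \cite[Chapter 4]{ONe83}, the plane spanned by $g_\varepsilon$-orthonormal vectors $\xi,\zeta$ has sectional curvature
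\[
-\frac{\nabla^2w[\xi,\xi]\,\nabla^2w[\zeta,\zeta]-\nabla^2w[\xi,\zeta]^2}{1-\|\nabla w\|_\F^2}.
\]
This is nonpositive because $w$ is convex. Thus $(E,d_\varepsilon)$ is a Hadamard space.

In orthonormal coordinates on $E$, the Christoffel symbols are $-\partial_kw\,\partial_{ij}w/(1-\|\nabla w\|_\F^2)$. A geodesic $x_\varepsilon(t)$ therefore satisfies
\[
\ddot x_\varepsilon=b\,\nabla w,\qquad \frac{d^2}{dt^2}w(x_\varepsilon)=b,\qquad\text{where } b=\frac{\nabla^2w[\dot x_\varepsilon,\dot x_\varepsilon]}{1-\|\nabla w\|_\F^2}\ge0 .
\]
Define its \emph{lift} by $X_\varepsilon(t)=x_\varepsilon(t)+u_\varepsilon(x_\varepsilon(t))I$, and let $\ell_\varepsilon$ be its $g_\varepsilon$-length on $[0,1]$. Using $m/c^2=(r+1)/p$, we obtain
\begin{equation}\label{eq:acc}
Q(\dot X_\varepsilon)=\ell_\varepsilon^2,\qquad \ddot X_\varepsilon=b\,(c\nabla u_\varepsilon+I/c)=a_\varepsilon(t)\,K_\varepsilon(x_\varepsilon(t)),\qquad a_\varepsilon:=bc/m\ge0 .
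\end{equation}

\subsection{Limits of Geodesics}
\begin{Lemma}\label{lm:limit}
Let $A,B\in\cN$, and let $\varepsilon\to0$ along a sequence. Let $x_\varepsilon:[0,1]\to E$ be $g_\varepsilon$-geodesics whose endpoints converge to the traceless parts of $A$ and $B$. Then, along a subsequence, $\ell_\varepsilon\to\ell$ and $X_\varepsilon(t)\to\bar X(t)\in\cN$ for every $t\in[0,1]$. The curve $\Gamma=\pi\circ\bar X$ is a Lipschitz curve in $\cM$ from $\pi(A)$ to $\pi(B)$, with $Q(\dot\Gamma)\le\ell^2$ almost everywhere. Moreover,
\begin{equation}\label{eq:limitprops}
(1-t)A+tB-\Gamma(t)\in\cK,\qquad Q(\Gamma(t))=(1-t)Q(A)+tQ(B)-t(1-t)\ell^2 .
\end{equation}
\end{Lemma}
\begin{proof}
The lifted endpoints converge to $A$ and $B$. The lengths $\ell_\varepsilon$ are bounded, since $d_\varepsilon$ is at most the Frobenius distance. Let $k(t,s)=\min(t,s)(1-\max(t,s))$. Any function $\varphi$ with Lipschitz derivative on $[0,1]$ satisfies
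\begin{equation}\label{eq:green}
\varphi(t)=(1-t)\varphi(0)+t\varphi(1)-\int_0^1k(t,s)\varphi''(s)\,ds .
\end{equation}

{\bf Step 1: Compactness.} By \eqref{eq:acc} and \eqref{eq:green},
\begin{equation}\label{eq:chord}
(1-t)X_\varepsilon(0)+tX_\varepsilon(1)-X_\varepsilon(t)=\int_0^1k(t,s)\,a_\varepsilon(s)K_\varepsilon(x_\varepsilon(s))\,ds\in\cK .
\end{equation}
Take traces, and use $\tr X_\varepsilon=p\,u_\varepsilon(x_\varepsilon)\ge0$. This gives
\begin{equation}\label{eq:mass}
\sup_{t\in[0,1]}\int_0^1k(t,s)\,a_\varepsilon(s)\,ds=O(1).
\end{equation}
By \eqref{eq:chord}, the curves $X_\varepsilon$ are then uniformly bounded. Taking $t=1/2$ in \eqref{eq:mass} shows that $\int\|\ddot X_\varepsilon\|_\F$ is uniformly bounded on each compact subinterval of $(0,1)$. On such an interval, $\dot X_\varepsilon$ is thus uniformly bounded and has uniformly bounded variation.

By Helly's selection theorem and a diagonal argument, there is a subsequence along which $\ell_\varepsilon\to\ell$ and $X_\varepsilon\to\bar X$ pointwise. Here $\bar X$ is locally Lipschitz on $(0,1)$, and $\dot X_\varepsilon\to\dot{\bar X}$ almost everywhere. In particular, $Q(\dot{\bar X})=\ell^2$ almost everywhere.

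{\bf Step 2: The limit lies in $\cN$.} Abbreviate $X=X_\varepsilon(t)$ and $K=K_\varepsilon(x_\varepsilon(t))$. By \eqref{eq:graph} and \eqref{eq:approx}, uniformly in $t$,
\begin{equation}\label{eq:compl}
\sigma(X)=\tr X+O(\varepsilon),\qquad \ip KX=\sigma(X)+O(\varepsilon).
\end{equation}
The first relation says that the $m$ smallest eigenvalues of $X$ sum to $O(\varepsilon)$. Hence $\lambda_{r+1}(X)\ge-O(\varepsilon)$, and so $\sigma(X_+)\le\sigma(X)+O(\varepsilon)$. It follows that
\[
0\le\ip K{X_-}=\ip K{X_+}-\ip KX\le\sigma(X_+)-\sigma(X)+O(\varepsilon)=O(\varepsilon).
\]
The function $\psi(M)=\frac12\|M_-\|_\F^2$ is half the squared distance to $\bbS^p_+$. It is convex, and its gradient $-M_-$ is Lipschitz. Therefore $\varphi=\psi\circ X_\varepsilon$ has a Lipschitz derivative, and almost everywhere
\[
\varphi''\ge\ip{\nabla\psi(X)}{\ddot X_\varepsilon}=-a_\varepsilon\ip K{X_-}\ge-O(\varepsilon)\,a_\varepsilon .
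\]
We have $\varphi(0),\varphi(1)\to0$. By \eqref{eq:green} and \eqref{eq:mass}, $\varphi\to0$ uniformly, so $\bar X(t)\succeq0$. Since also $\sigma(\bar X(t))=\tr\bar X(t)$, we conclude that $\bar X(t)\in\cN$.

{\bf Step 3: Proof of \eqref{eq:limitprops}.} Passing to the limit in \eqref{eq:chord} gives
\begin{equation}\label{eq:chordlim}
(1-t)A+tB-\bar X(t)\in\cK .
\end{equation}
Adding $\bar X(t)-\Gamma(t)\in\cK$ proves the first claim. Next, \eqref{eq:compl} gives $\ip KX_r=\ip KX-\tr X=O(\varepsilon)$. Thus, by \eqref{eq:acc},
\[
\frac{d^2}{dt^2}Q(X_\varepsilon)=2\ell_\varepsilon^2+O(\varepsilon)\,a_\varepsilon .
\]
Apply \eqref{eq:green} and \eqref{eq:mass}, and pass to the limit. The second claim follows because $Q(\Gamma(t))=Q(\bar X(t))$ by Lemma \ref{lm:basic}(c).

{\bf Step 4: Speed and endpoints.} By Lemma \ref{lm:basic}(c) and \eqref{eq:equiv}, the map $\pi$ is Lipschitz. Taking difference quotients in Lemma \ref{lm:basic}(c) gives $Q(\dot\Gamma)\le Q(\dot{\bar X})=\ell^2$ almost everywhere. By \eqref{eq:speed}, $\Gamma$ is Lipschitz on all of $(0,1)$.

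Choose $t_j\downarrow0$ such that $\bar X(t_j)$ converges, say to $A'\in\cN$. Then $A-A'\in\cK$ by \eqref{eq:chordlim}, so $\pi(A')=\pi(A)$ by Lemma \ref{lm:basic}(c). Thus $\Gamma$ is continuous at $0$. The same argument applies at $1$.
\end{proof}

\subsection{Completion of the Proof}
Let $X_0,X_1\in\cM$ have traceless parts $x_0,x_1$. We first show that
\begin{equation}\label{eq:conv}
d_\varepsilon(x_0,x_1)\to d(X_0,X_1).
\end{equation}
Lemma \ref{lm:limit} shows that every subsequential limit is at least $d(X_0,X_1)$. For the converse, let $\gamma$ be a Lipschitz curve in $\cM$ from $X_0$ to $X_1$. By \eqref{eq:speed}, we may reparameterize it so that $Q(\dot\gamma)$ is constant. Write $\gamma=x+u(x)I$.

The functions $u_\varepsilon\circ x$ are uniformly Lipschitz and converge uniformly to $u\circ x$. Their derivatives therefore converge weakly in $L^2$. By weak lower semicontinuity of the $L^2$ norm,
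\[
\limsup_{\varepsilon\to0}d_\varepsilon(x_0,x_1)^2\le\limsup_{\varepsilon\to0}\int_0^1\Big(\|\dot x\|_\F^2-c^2\big((u_\varepsilon\circ x)'\big)^2\Big)dt\le\int_0^1Q(\dot\gamma)\,dt .
\]
The right side is the squared length of $\gamma$. Taking the infimum over $\gamma$ proves \eqref{eq:conv}.

Now apply Lemma \ref{lm:limit} to the geodesics $x_\varepsilon$ from $x_0$ to $x_1$, and put $X_t=\Gamma(t)$. This curve joins $X_0$ to $X_1$ with speed at most $\ell=d(X_0,X_1)$, so it is a geodesic. It satisfies (ii) and (iii) by \eqref{eq:limitprops}.

Fix $t$, and fix $Z\in\cM$ with traceless part $z$. Since $(E,d_\varepsilon)$ is a Hadamard space,
\[
d_\varepsilon(z,x_\varepsilon(t))^2\le(1-t)\,d_\varepsilon(z,x_0)^2+t\,d_\varepsilon(z,x_1)^2-t(1-t)\,d_\varepsilon(x_0,x_1)^2 .
\]
The right side converges by \eqref{eq:conv}. For the left side, apply Lemma \ref{lm:limit} to the geodesics from $z$ to $x_\varepsilon(t)$, with $A=Z$ and $B=\bar X(t)$. Along a subsequence, the left side converges to a limit that is at least $d(Z,X_t)^2$. This proves \eqref{eq:CN}. Taking $Z$ to be the point at time $t$ on any other geodesic from $X_0$ to $X_1$ gives $Z=X_t$. Hence (ii) and (iii) hold for every geodesic.

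The first inequality in (i) follows from \eqref{eq:speed}, and the last one is immediate. By (ii), (iii) and Lemma \ref{lm:basic}(b),
\[
0\le Q(X_t-X_0)=Q(X_t)-2\ip{X_t}{X_0}_r+Q(X_0)\le t\,Q(X_1-X_0)-t(1-t)\,d(X_0,X_1)^2 .
\]
Dividing by $t$ and letting $t\to0$ gives the middle inequality. Finally, (i) shows that $d$ is equivalent to the Frobenius distance on the closed set $\cM$. So $(\cM,d)$ is complete. \qed

\section{Conclusion and Discussion}\label{sec:conclusion}
The PSD matrices of bounded rank form a Hadamard space under an explicit metric that does not depend on the objective. In this space, weight decay makes convex Lipschitz losses globally geodesically convex, at a level that is optimal among orthogonally invariant geometries in which the trace is convex. The result includes overparameterized and nonsmooth problems, and it gives exact recovery under every restricted isometry constant below one.

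Three limitations remain. First, gradient descent on the factor $Y$ follows the Bures--Wasserstein metric. Our results describe the minimizers and sublevel sets that it encounters, but the convergence rate we prove is for the iteration \eqref{eq:alg}. Second, for general losses satisfying \eqref{eq:rsc}, we obtain convexity on a region, and globally only monotonicity along geodesics to the target. We do not know an exact and globally convex formulation for this whole class. Third, we have a closed form for geodesics only when $\rank(X_0+X_1)\le r+1$. An efficient way to compute them in general would make the algorithms developed for Hadamard spaces available for low-rank optimization.

\appendix
\section{Proofs in Section \ref{sec:convex}}
\subsection{Proofs of Theorem \ref{th:criterion} and Corollary \ref{cor:lip}}
Let $F$ be $\mu$-strongly convex, where $\mu\ge0$. By Theorem \ref{th:geometry}(ii) and $r$-monotonicity,
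\[
F(X_t)\le F((1-t)X_0+tX_1)\le(1-t)F(X_0)+tF(X_1)-\tfrac\mu2\,t(1-t)\|X_0-X_1\|_\F^2 .
\]
Since $\|X_0-X_1\|_\F\ge d(X_0,X_1)$, this proves the convexity claims. For (a), contract the sublevel set along the geodesics to one of its points.

For (b), suppose that $YY^\top$ is not a global minimizer on $\cM$. The geodesic to a better point contains matrices $Y_jY_j^\top\to YY^\top$ with smaller objective value. Along a subsequence, $Y_j\to Y'$ with $Y'Y'^\top=YY^\top$. Hence $Y'O=Y$ for some orthogonal $O$. Then $Y_jO\to Y$, so $Y$ is not a local minimizer.

For (c), let $A\succeq0$ have rank greater than $r$. Subtract $\lambda_{r+1}(A)$ times the projector onto its top $r+1$ eigenvectors. The result is PSD, has smaller rank, and has no larger objective value. Repeat until the rank is at most $r$.

Finally, in Corollary \ref{cor:lip} we have $F(A+sP)-F(A)\ge s\big(\lambda(r+1)-G\sqrt{r+1}\big)\ge0$. \qed

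\subsection{Proofs of Theorems \ref{th:rip} and \ref{th:robust}}
In both theorems the assumptions imply $r\ge r^*$, so $X^*\in\cM$. For $X\in\cM$, put $\Delta=X-X^*$. Lemma \ref{lm:basic}(a) gives $\tr\Delta\ge-\sqrt{r^*}\|\Delta\|_\F$.

In Theorem \ref{th:rip}, Corollary \ref{cor:lip} applies with $G=\sqrt{1+\delta}$. By the triangle inequality,
\[
F(X)-F(X^*)\ge\big(\sqrt{1-\delta}-\lambda\sqrt{r^*}\big)\|\Delta\|_\F-2\|\epsilon\|_2 .
\]
At a global minimizer the left side is nonpositive, which gives the error bound.

For Theorem \ref{th:robust}, let $J$ be the outlier set or its complement. Define
\[
\Xi_J=\sup\Big\{\Big|\frac1n\sum_{i\in J}\big(|\ip{A_i}M|-c_0\big)\Big|:\ \|M\|_\F=1,\ \rank(M)\le2r\Big\}.
\]
We use symmetrization and the contraction principle \cite{LT91}, together with the bound $\bbE\|A_i\|\le2\sqrt p$. With independent random signs $s_i$, they give
\[
\bbE\,\Xi_J\le\frac4n\sqrt{2r}\ \bbE\Big\|\sum_{i\in J}s_iA_i\Big\|\le8\sqrt{\frac{2pr}n}.
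\]
As a function of the Gaussian entries, $\Xi_J$ is $n^{-1/2}$-Lipschitz. By Gaussian concentration, $\Xi_J\le\bbE\,\Xi_J+\sqrt{2p/n}\le\tau$ with probability at least $1-e^{-p}$.

Suppose this holds for both choices of $J$. Then Corollary \ref{cor:lip} applies with $G=c_0+2\tau$. Writing $J_0$ for the outlier set, we also have
\begin{align*}
F(X)-F(X^*)&\ge\frac1n\sum_{i\notin J_0}|\ip{A_i}\Delta|-\frac1n\sum_{i\in J_0}|\ip{A_i}\Delta|+\lambda\tr\Delta\\
&\ge\big((1-2\rho)c_0-2\tau-\lambda\sqrt{r^*}\big)\|\Delta\|_\F .
\end{align*}
The coefficient is positive by \eqref{eq:lamrob}, so $X^*$ is the unique minimizer on $\cM$. \qed

\subsection{Proof of Theorem \ref{th:alg}}
Suppose $X=X^{(j)}\in\cM$, and write $S=S_j$ and $X'=X^{(j+1)}$. For $K\in\cF$,
\[
F(X)\ge F(X-K)\ge F(X)-\ip SK ,
\]
so $\ip SK\ge0$. The argument $B$ of $T$ in \eqref{eq:alg} therefore satisfies $\sigma(B)\le\sigma(X)-\tr X=0$. By Theorem \ref{th:approx}(b), $X'\in\cM$.

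Up to a constant, $\Phi_B(Z)=\eta\ip SZ+\frac12Q(Z-X)$. Thus \eqref{eq:three} gives
\[
\eta\ip S{X-Z}\le\tfrac12Q(Z-X)-\tfrac12Q(Z-X')+\eta\ip S{X-X'}-\tfrac12Q(X-X').
\]
By \eqref{eq:equiv}, the last two terms sum to at most $(r+1)\eta^2G^2/2$. The left side is at least $\eta(F(X)-F(Z))$. Summing over $j<N$ and using \eqref{eq:equiv} again, we obtain
\[
\min_{j<N}F(X^{(j)})-F(Z)\le\frac{R^2}{2\eta N}+\frac{(r+1)\eta G^2}2=GR\sqrt{\frac{r+1}N}. \qed
\]

\section{Proof of Theorem \ref{th:rsc}}
Let $(X_t)$ be a geodesic. Put $C_t=(1-t)X_0+tX_1$ and $D_t=C_t-X_t\in\cK$. Let $\mathcal L$ be the space of symmetric matrices whose range lies in that of $X_0+X_1+X^*$. Since $0\preceq X_t\preceq C_t$, the space $\mathcal L$ contains $X_t$, $C_t$ and $D_t$. By \eqref{eq:rsc}, the restriction of $f$ to $\mathcal L$ is $\mu$-strongly convex and $L$-smooth.

(a) The function $\Psi$ is convex and $r$-monotone by Corollary \ref{cor:lip}. Hence $\cR$ is geodesically convex. Lemma \ref{lm:basic}(a) gives $\Psi(A)\ge\vartheta\|A-X^*\|_\F$ for all $A\succeq0$. It also gives $\Psi(X)\le2\|X-X^*\|_\F$ on $\cM$, so $\cR$ contains the stated ball.

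Let $F=f+\lambda\tr$ and $X_0,X_1\in\cR$. Let $A$ lie on the segment from $X_t$ to $C_t$. Then $\Psi(A)\le\Psi(C_t)\le\max\{\Psi(X_0),\Psi(X_1)\}$, so $\|A-X^*\|_\F\le\lambda\sqrt{r+1}/(2L)$. By Lemma \ref{lm:basic}(b),
\[
\ip{\nabla F(A)}{D_t}\ge\big(\lambda-\|\nabla f(X^*)\|\big)\tr D_t-L\|A-X^*\|_\F\frac{\tr D_t}{\sqrt{r+1}}\ge0 .
\]
Hence $F(X_t)\le F(C_t)$. Geodesic strong convexity follows as in the proof of Theorem \ref{th:criterion}.

Now let $X\in\cM$ satisfy $F(X)\le F(X^*)$, and put $\Delta=X-X^*$. The eigenvalues of $\nabla F(X^*)$ lie in $[\lambda/2,3\lambda/2]$, and $\Delta$ has at most $r^*$ negative eigenvalues. Therefore
\[
\tfrac\mu2\|\Delta\|_\F^2\le-\ip{\nabla F(X^*)}\Delta\le\tfrac32\lambda\tr\Delta_-\le\tfrac32\lambda\sqrt{r^*}\,\|\Delta\|_\F ,
\]
so $\|\Delta\|_\F\le3\lambda\sqrt{r^*}/\mu$. If $r+1\ge169(L/\mu)^2r^*$, then $\vartheta\ge12/13$, and this radius is at most $\vartheta\lambda\sqrt{r+1}/(4L)$. The sublevel set $\{X\in\cM:F(X)\le F(X^*)\}$ is thus compact and contained in $\cR$. A global minimizer exists, and strong convexity makes it unique.

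(b) Let $\phi=\sqrt{2(f-f(X^*))}$ and $F=\phi+\lambda\tr$. Take $X_1=X^*$ and $X_0\ne X^*$, and put $\Delta=X_0-X^*$. Then $\phi(X_0)>0$, so $F$ is differentiable at $X_0$.

The point $X^*$ minimizes $f$ on $\mathcal L$. By $L$-smoothness, $|\ip{\nabla f(X_0)}{D_t}|\le\sqrt L\,\phi(X_0)\|D_t\|_\F$. Hence
\[
\ip{\nabla F(X_0)}{D_t}\ge\big(\lambda-\sqrt{L/(r+1)}\big)\tr D_t\ge0 .
\]
By strong convexity,
\[
\ip{\nabla f(X_0)}\Delta\ge\tfrac12\phi(X_0)^2+\tfrac\mu2\|\Delta\|_\F^2\ge\sqrt\mu\,\phi(X_0)\|\Delta\|_\F .
\]
Since $X_t-X_0=-t\Delta-D_t=O(t)$, these bounds and Lemma \ref{lm:basic}(a) give
\[
F(X_t)-F(X_0)\le-t\big(\sqrt\mu-\lambda\sqrt{r^*}\big)\|\Delta\|_\F+o(t).
\]
Every final segment of the geodesic is again a geodesic to $X^*$. The continuous function $t\mapsto F(X_t)$ therefore has a negative upper right derivative at every $t<1$, and so it is strictly decreasing. \qed

\end{document}
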